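\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Positive Paneitz-Branson operators with negative mass]{Positive Paneitz-Branson operators with negative mass on every closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed manifold of dimension $n\geq5$ carries a metric, flat around a given point, whose Paneitz-Branson operator is positive, has a positive Green's function, and has negative mass at this point. Hence the positivity of this operator puts no restriction on the topology, and the positive mass theorem for metrics flat around a point fails without its assumption on the Yamabe invariant. The construction starts from the positivity of the operator on $\mH^{n-2}\times\mR^2$.
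\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq5$. For a metric $g$ on $M$, we write $S_g$ for the scalar curvature, $E_g:=\ric_g-\frac{S_g}{n}g$ for the trace-free Ricci tensor, and $\Delta_g:=-\dv_g\nabla$. The $Q$-curvature and the Paneitz-Branson operator are
\begin{align*}
Q_g&:=\frac{n^2-4}{8n(n-1)^2}S_g^2-\frac{2}{(n-2)^2}|E_g|^2+\frac{1}{2(n-1)}\Delta_gS_g,\\
P_gu&:=\Delta_g^2u-\dv_g(A_g\,du)+\frac{n-4}{2}Q_gu,
\end{align*}
where
$$A_g:=\alpha S_g\,g-\frac{4}{n-2}\ric_g,\qquad \alpha:=\frac{(n-2)^2+4}{2(n-1)(n-2)}>\frac13 .$$
For $g'=u^{\frac4{n-4}}g$, they obey the covariance law
\begin{equation}\label{cov}
P_{g'}(u^{-1}v)=u^{-\frac{n+4}{n-4}}P_gv .
\end{equation}

Fix $p\in M$ and consider the following conditions, labelled as in the paper of Humbert and Raulot \cite{HR}:

\smallskip
\noindent{\bf (a')} $g$ is flat in a neighborhood of $p$;

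\noindent{\bf (c)} the conformal class of $g$ has positive Yamabe invariant;

\noindent{\bf (d)} $\int_M\phi P_g\phi\,dv_g>0$ for every nonzero $\phi\in C^\infty(M)$;

\noindent{\bf (e)} the Green's function of $P_g$ satisfies $G_g(x,y)>0$ for all $x\neq y$.
\smallskip

\noindent Under {\bf (a')} and {\bf (d)} we have, as $x\to p$,
$$G_g(x,p)=c_n\,d_g(x,p)^{4-n}+A+o(1),\qquad c_n^{-1}:=2(n-2)(n-4)\,\mathrm{vol}(\mS^{n-1}).$$
The number $A$ is the \emph{mass} of $P_g$ at $p$. Humbert and Raulot proved that $A\geq0$ for conformally flat metrics satisfying {\bf (c)}, {\bf (d)} and {\bf (e)}. Their proof of this inequality uses flatness only around $p$.

Condition {\bf (c)} concerns the Yamabe operator and not $P_g$, and it strongly restricts the topology of $M$ \cite{SY,GL}. This raises two questions. Is there a positive mass theorem under the fourth order assumptions {\bf (d)} and {\bf (e)} alone? Do these assumptions restrict the topology, as their second order analogues do? Our main result answers both in the negative, in all dimensions.

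\begin{theorem}\label{main}
Let $M$ be any closed connected manifold of dimension $n\geq5$ and let $p\in M$. There is a smooth metric on $M$ which satisfies {\bf (a')}, {\bf (d)} and {\bf (e)} and whose mass at $p$ satisfies
$$A<0 .$$
\end{theorem}

Under {\bf (c)} the picture is by now well understood. The positive mass theorem of \cite{HR} was extended by Gursky-Malchiodi \cite{GM}, Hang-Yang \cite{HY} and Avalos-Laurain-Lira \cite{ALL}. Following Gursky-Hang-Lin \cite{GHL}, Li \cite{Li} showed that, given {\bf (c)}, condition {\bf (d)} holds if and only if $P_g$ is invertible and {\bf (e)} holds. Much less was known without {\bf (c)}, although {\bf (d)} and {\bf (e)} are the standing hypotheses of the existence and compactness theory for $Q$-curvature equations \cite{MV,MP,MN}. In low dimensions and in the conformally flat case, \cite{MV,MP} assume in addition that the mass is positive. Theorem \ref{main} shows that {\bf (d)} and {\bf (e)} do not imply this, already at order four and already on $\mS^n$.

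On the topological side, the positivity of $P_g$ is stable under connected sums \cite{XY,Ra}, and Raske \cite{Ra} expected it to be a topological constraint in dimension $n\geq5$. Lin and Yuan \cite{LY} proved that flat tori are locally rigid among metrics with $Q\geq0$, just as for the scalar curvature. By Theorem \ref{main} there is no constraint at all: tori, aspherical manifolds and all exotic spheres carry metrics satisfying {\bf (d)} and {\bf (e)}.

The starting point of the proof is that $P$ is positive along a path of homogeneous metrics going from $\mH^n$ to $\mH^{n-2}\times\mR^2$, and slightly beyond. This lets us shrink two circles in a hyperbolic funnel without losing positivity. We use it to build a \emph{plug}: a piece which is a flat cube near its boundary, and on which the energy of $P$ is coercive without any boundary condition. Inserting many small plugs gives {\bf (d)} and a negative mass. The remaining difficulty is {\bf (e)}, since there is no maximum principle. We obtain it by adding handles, cancelling them by surgery, and finally bringing the first eigenvalue close to zero.

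The scheme of a local model spread over the manifold is that of Lohkamp's theorem on negative Ricci curvature \cite{Lo}. We also borrow the Dehn filling metric from Anderson \cite{An}, the shape of the surgery and bordism arguments from Gromov-Lawson \cite{GL}, and the use of fast oscillations of the metric, which goes back to Nash.

\section{Proof of Theorem \ref{main}}

Set $q_g:=\frac{n-4}2Q_g$ and $T_g:=A_g+\ric_g$. On a Riemannian $n$-manifold $(U,g)$, possibly incomplete or with boundary, we define
$$\cE_g(\phi):=\int_U|\nabla^2\phi|^2+T_g(d\phi,d\phi)+q_g\phi^2,\qquad
\|\phi\|^2:=\int_U|\nabla^2\phi|^2+|\nabla\phi|^2+\phi^2 .$$
If $\phi$ has compact support in the interior, Bochner's formula gives
\begin{equation}\label{bochner}
\cE_g(\phi)=\int_U\phi P_g\phi=\int_U(\Delta\phi)^2+A_g(d\phi,d\phi)+q_g\phi^2 .
\end{equation}
We say that $U$ is \emph{$c$-coercive}, for $c>0$, if $\cE_g(\phi)\geq c\|\phi\|^2$ for all smooth $\phi$ with compact support. We stress that $\phi$ need not vanish on $\partial U$. This property passes to open subsets, and to unions along boundaries. The letters $c$, $c'$, $C$ denote positive constants which may change from line to line.

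\begin{lemma}\label{tools}
In the following statements, $c'$, $\tau$ and $C$ depend only on $n$, $c$ and $K$.

\noindent{\rm (i)} Suppose that $\partial U=\emptyset$ and $|\ric_g|+|Q_g|\leq K$. If $\cE_g(\phi)\geq c\int\phi^2$ for all $\phi\in C_c^\infty(U)$, then $U$ is $c'$-coercive.

\noindent{\rm (ii)} If moreover a torus acts isometrically with orbits of intrinsic diameter at most $\tau$, it suffices in {\rm (i)} to consider invariant functions.

\noindent{\rm (iii)} Let $\rho>0$ be locally constant near $\partial U$, with $|\nabla\rho|+\rho|\nabla^2\rho|\leq K$. If
\begin{equation}\label{weighted}
\cE_g(\phi)\geq c\int_U|\nabla^2\phi|^2+\rho^{-2}|\nabla\phi|^2+\rho^{-4}\phi^2
\end{equation}
for all $\phi$ with compact support, then $(U,\rho^{-2}g)$ is $c'$-coercive.

\noindent{\rm (iv)} Suppose that $\sum\chi_i^2=1$, that $\sum|\nabla\chi_i|^2+|\nabla^2\chi_i|^2\leq\ep^2\leq1$, and that $|T_g|\leq K$ on the supports of the $\nabla\chi_i$. Then
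$$\Big|\cE_g(\phi)-\sum\cE_g(\chi_i\phi)\Big|+\Big|\|\phi\|^2-\sum\|\chi_i\phi\|^2\Big|\leq C\ep\|\phi\|^2 .$$
\end{lemma}

\begin{proof}
Since $\int|\nabla\phi|^2\leq\sqrt n\,\|\phi\|_{L^2}\|\nabla^2\phi\|_{L^2}$, we have $\cE_g(\phi)\geq\frac12\|\phi\|^2-C\int\phi^2$. This gives (i). For (ii), split $\phi$ into its average and a remainder $\phi'$. The two parts are orthogonal for $\cE_g$ and in $L^2$. The Poincar\'e inequality on the orbits gives $\|\phi'\|_{L^2}\leq\tau\|\nabla\phi'\|_{L^2}$, so $\cE_g(\phi')\geq\frac14\|\phi'\|^2$ for small $\tau$. In (iii), we have $\cE_{\rho^{-2}g}(\rho^{\frac{n-4}2}\phi)=\cE_g(\phi)$, by \eqref{cov} in the interior and by scaling near the boundary. The squared norm of $\rho^{\frac{n-4}2}\phi$ for $\rho^{-2}g$ is comparable to the integral in \eqref{weighted}. Finally, (iv) follows from the Leibniz rule.
\end{proof}

We will often use Hardy's inequality: for $j=1,2$ and $0<\rho_0<\rho_1$,
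\begin{equation}\label{hardy}
\int_{\rho_0}^{\rho_1}\rho^{-2j}\psi^2\,d\rho\leq2\rho_0^{1-2j}\psi(\rho_0)^2+4\int_{\rho_0}^{\rho_1}\rho^{2-2j}\psi'^2\,d\rho .
\end{equation}

\subsection{Computation on the model metrics}

Let $l+m=n-1$ and consider on $\mR\times\mR^l\times\mR^m$ the metric
$$g_a:=dt^2+e^{2t}|dx|^2+e^{2at}|dy|^2 .$$
It is $\mH^n$ for $a=1$ and $\mH^{l+1}\times\mR^m$ for $a=0$. We set
$$H:=l+ma,\qquad\sigma:=l+ma^2,\qquad Z:=(n-1)\sigma-H^2=lm(1-a)^2 .$$
Then $\dv\partial_t=H$, and the Ricci tensor has eigenvalues $-\sigma$, $-H$, $-aH$ in the directions $t$, $x$, $y$. Hence $S=Z-n\sigma$, $|\ric|^2=-\sigma S$, and $q:=q_{g_a}$ is constant. In the same directions, $A_{g_a}$ has eigenvalues
$$b:=\alpha S+\frac{4\sigma}{n-2},\qquad b+\frac{4(H-\sigma)}{n-2},\qquad b-\mu,\qquad\text{where }\ \mu:=\frac{4l(1-a)}{n-2}.$$
The last one is the smallest when $a\leq1$ and $H>0$. Put
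$$w:=\frac{H^2}4+\frac b2,\qquad D:=q-\frac{b^2}4,\qquad\beta:=\frac{3\sigma+Z}{4(n-1)},$$
so that $\lambda^2+b\lambda+q=(z+w)^2+D$ for $\lambda=\frac{H^2}4+z$. Substituting in the definitions, we find
\begin{align}
(n-1)^2(n-2)^2\,D&=(Z-\sigma)\big((n-2)^2\sigma-nZ\big),\label{D}\\
4(n-1)(n-2)\,w&=5(n-2)\sigma-(n-6)Z,\label{w}\\
2(n-1)^2(n-2)^2\,(w^2+D-\beta^2)&=Z\big((7n-10)\sigma-(3n-4)Z\big).\label{wD}
\end{align}

Take $a=0$, and let $X$ be a hyperbolic manifold of dimension $k=l+1$. On the product of $X$ with a flat torus $T^{n-k}$, the operator $P$ acts on functions of $X$ as $\Delta^2+b\Delta+q$. We need three cases:
\begin{equation}\label{products}
\Delta^2+b\Delta+q=\begin{cases}
(\Delta+\frac b2)^2+D\ \text{ with } D>0&\text{if }k=n-2\geq4,\\[2pt]
(\Delta-\frac18)(\Delta-\frac{11}{24})&\text{if }k=3,\ n=5,\\[2pt]
(\Delta-\frac3{10})(\Delta-\frac7{10})&\text{if }k=3,\ n=6 .
\end{cases}
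\end{equation}
In the first case, $D$ has the sign of $n^2-6n+4$ by \eqref{D}. In all three cases $b<0<q$.

Let $\Sigma$ be a closed manifold, $J$ an open interval, and $a_0,\ep,\tau>0$. A metric $dt^2+h_t$ on $J\times\Sigma$ is called a \emph{neck} in each of the following two cases.
\begin{itemize}
\item[(A)] There is a function $a:J\to[-a_0,1]$ with $|a'|\leq\ep$ such that, at each point of $\{t_0\}\times\Sigma$, the $4$-jet of the metric is $\ep$-close to that of $g_{a(t_0)}$ at the origin, with $m=2$. Here we use the coordinate $t-t_0$ and suitable local coordinates on $\Sigma$.
\item[(B)] We have $n=6$ and the metric is $dt^2+e^{2t}h+f(t)^2h'$ on $J\times T^2\times T^3$, with $h$ and $h'$ flat. The function $a=f'/f$ takes values in $[0,1]$, its first three derivatives are bounded by $\ep$, and the fibres $T^3$ have diameter at most $\tau$.
\end{itemize}

\begin{proposition}\label{necks}
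There are $a_0,\ep,\tau,c>0$, depending only on $n$, such that every neck is $c$-coercive.
\end{proposition}

\begin{proof}
We begin with (A), so $m=2$ and $l=n-3$. Consider
$$\Pi(z):=(z+w)^2+D-\mu z=(z-\beta)^2+(2w+2\beta-\mu)z+(w^2+D-\beta^2).$$
Let $a\in[0,1]$. Then $Z\leq2\sigma$, so by \eqref{wD} the last term is nonnegative, and positive if $a<1$. By \eqref{w},
$$(n-1)(n-2)(2w+2\beta-\mu)=4a\big(l(l+a)+2(n-2)a\big),$$
which is nonnegative, and positive if $a=1$. Since $\beta>0$, we get $\Pi(z)>0$ for all $z\geq0$. By continuity, there are $a_0,c>0$ such that $H\geq1$ and $\Pi(z)\geq c(1+z^2)$ for $z\geq-a_0$ and $a\in[-a_0,1]$.

By Lemma \ref{tools} (iv), it suffices to treat slabs of length $\ep^{-1/2}$. On such a slab the metric is $O(\sqrt\ep)$-close to a single model. Let $\phi$ be supported there, with $\int\phi^2=1$, and set $\lambda:=\int|\nabla\phi|^2$. From $\int\phi^2\dv\partial_t=-2\int\phi\,\partial_t\phi$ we get
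$$\lambda\geq\int(\partial_t\phi)^2\geq\frac{H^2}4-C\sqrt\ep .$$
Moreover $\int(\Delta\phi)^2\geq\lambda^2$ and $A_g\geq(b-\mu-C\sqrt\ep)g+\mu\,dt^2$. By \eqref{bochner},
\begin{align*}
\cE_g(\phi)&\geq\lambda^2+(b-\mu)\lambda+\mu\frac{H^2}4+q-C\sqrt\ep\,(1+\lambda)\\
&=\Pi\Big(\lambda-\frac{H^2}4\Big)-C\sqrt\ep\,(1+\lambda).
\end{align*}
This is at least $c/2$ for small $\ep$, and Lemma \ref{tools} (i) applies.

In case (B), Lemma \ref{tools} (ii) reduces us to $T^3$-invariant functions. Since $H\geq\sigma$, the same argument applies with $\mu$ replaced by $0$. It remains to see that $(z+w)^2+D>0$ for $z\geq0$. Here $w=\sigma/4>0$ and $Z\leq3\sigma$, while \eqref{wD} gives $400(w^2+D)=9\sigma^2+22\sigma Z-6Z^2>0$.
\end{proof}

We fix these constants, with $\tau$ also small enough for Lemma \ref{tools} (ii) to apply to the products in \eqref{products}.

Suppose that a manifold is covered by $c$-coercive open sets which meet only in pairs, along disjoint necks. If these necks are long enough in terms of $n$ and $c$, the manifold is coercive by Lemma \ref{tools} (iv). In the constructions below, the coercivity constants of the pieces never depend on the lengths of the overlaps. We therefore take the overlaps long enough without further mention. We use three operations.

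\smallskip
\noindent{\bf (N1)} \emph{Opening a flat manifold.} Let $\mT$ be a flat torus of dimension $n-k$ and let $F\subset(0,1)^k$ be a closed connected hypersurface. Choose $\rho$ smooth and positive on $[0,1]^k\setminus F$, equal to the distance to $F$ near $F$ and to $1$ near the boundary of the cube. For $\psi$ vanishing near $F$, Inequality \eqref{hardy} and the Poincar\'e inequality give $\int\rho^{-2j}\psi^2\leq C\int\rho^{2-2j}|\nabla\psi|^2$. Applied on each slice to $\nabla\phi$ and then to $\phi$, this proves \eqref{weighted} on $([0,1]^k\setminus F)\times\mT$. So $\rho^{-2}$ times the flat metric is coercive, with a constant independent of $\mT$. With $t=-\log\rho$, its two ends have the form $dt^2+e^{2t}(h+O(e^{-t}))$, where $h$ is the metric of $F\times\mT$. They are necks for large $t$, and the error term can be cut off.

\smallskip
\noindent{\bf (N2)} \emph{Changing the cross-section.} Let $h(s)$ be a path of metrics on $\Sigma$, constant outside $[0,1]$. Then $dt^2+e^{2t}h((t-t_0)/L)$, for $t>t_0$, is a neck if $t_0$ and $L$ are large. If the $h(s)$ are translation invariant metrics on a torus, there is no restriction on $t$ or $t_0$.

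\smallskip
\noindent{\bf (N3)} \emph{Shrinking two circles.} Let $\Sigma=\Sigma'\times T^2$, with $h$ a metric on $\Sigma'$ and $h'$ a flat metric on $T^2$. Then $dt^2+e^{2t}h+f(t)^2h'$ is a neck for large $t$, provided that $a=f'/f$ varies slowly in $[-a_0,1]$. We may start from $f=e^t$ and keep $a=-a_0$ as long as we wish. So we can end with $a=0$, or with $a=1$, at a point where $f$ is arbitrarily small.

\subsection{Construction of a plug}

Let $1\leq k\leq n$ and let $\mT$ be a rectangular flat torus of dimension $n-k$, which is a point if $k=n$. Let $Y$ be a compact connected Riemannian $n$-manifold in which a neighborhood of $\partial Y$ is identified isometrically with a neighborhood of the boundary of $[0,1]^k\times\mT$. We call $Y$ a \emph{$k$-plug with fibre $\mT$} if
\begin{itemize}
\item[(P1)] $Y$ is coercive;
\item[(P2)] there is a smooth $\theta\geq0$, supported in the interior, with $P\theta\geq0$ and $P\theta\not\equiv0$.
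\end{itemize}
The plug is \emph{trivial} if the identification near the boundary extends to a diffeomorphism onto $[0,1]^k\times\mT$. Note that (P2) is conformally invariant.

\begin{proposition}\label{plug}
For $n=5,6$ there is a trivial $n$-plug. For $n\geq7$ there is an $n$-plug diffeomorphic, relative to the boundary, to $[0,1]^n\#N\#(-N)$, where $N$ is a closed spin manifold.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{A criterion for {\rm (P2)}.} Consider one of the cases of \eqref{products}. Suppose that the interior of $Y$ contains a conformal copy of $X'\times T^{n-k}$, where $X'$ is a compact hyperbolic $k$-manifold with boundary. Let $t$ be the distance to $\partial X'$. Suppose that on a collar $0\leq t\leq3\kappa$, the function $H=\dv\partial_t$ depends only on $t$ and is $C^2$-close to $k-1$. We claim that (P2) holds if $\kappa$ is large.

Let $\chi$ be nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\theta:=\exp(-\kappa\chi(t/\kappa)/t)$ on $X'\times T^{n-k}$, and $\theta:=0$ elsewhere. The function $s:=\theta'/\theta$ is nonnegative and equals $\kappa/t^2$ for $t\leq\kappa$. It satisfies $|s^{(j)}|\leq C\kappa^{-1/2}(1+s)^{j+1}$ for $j=1,2,3$. Therefore
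$$\frac{P\theta}{\theta}=(s^2+Hs)^2-b(s^2+Hs)+q+o(1)(1+s)^4 .$$
This is positive because $b<0<q$.

\smallskip
\noindent{\bf Step 2.} \emph{The case $n\geq7$.} Let $F=\mS^{n-3}\times T^2$ bound a tube $D^{n-2}\times T^2$ in $(0,1)^n$. Apply {\bf (N1)} and keep the outer component. By {\bf (N2)} and {\bf (N3)}, we can modify its end through a neck so that, for $t\geq t_*$, it is
$$dt^2+\sinh^2t\;g_{\mS^{n-3}}+h',$$
where $(T^2,h')$ is flat with diameter at most $\tau$.

There are closed spin hyperbolic manifolds $X$ of dimension $n-2$ with arbitrarily large injectivity radius. Indeed, every closed hyperbolic manifold has a stably parallelizable finite cover \cite{Su}, and its fundamental group is residually finite. By \eqref{products} and Lemma \ref{tools} (ii), $X\times(T^2,h')$ is coercive with a constant depending only on $n$. Let $X'$ be the complement in $X$ of a ball of radius $t_*$. We replace the end $\{t\geq t_*\}$ by $X'\times T^2$. If $t_*$ is large and the injectivity radius is much larger, the result satisfies (P1), and also (P2) by Step 1.

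This plug is diffeomorphic to $[0,1]^n\#N$, where $N$ is obtained from $\mS^n$ by replacing $D^{n-2}\times T^2$ by $X'\times T^2$. The spin structure induced on $\mS^{n-3}\times T^2$ is a product and extends over $X'\times T^2$, so $N$ is spin. Finally, insert in a flat cube a small copy of this plug and a disjoint copy of its mirror image. The result is again a plug, by the Poincar\'e inequality.

\smallskip
\noindent{\bf Step 3.} \emph{A trivial $1$-plug for $n=5,6$.} Let $X$ be the complement in $\mS^3$ of the minimally twisted chain link with five components. It is the quotient of $\mH^3$ by the principal congruence subgroup of level $2$ in $PSL_2(\mathbb Z[e^{i\pi/3}])$, see \cite{Go}. For congruence subgroups of Bianchi groups, the spectrum of $\Delta$ lies in $\{0\}\cup[\frac34,\infty)$ \cite{Sa,EGM}. By \eqref{products} and Lemma \ref{tools} (ii), $X\times T^{n-3}$ is thus coercive if the torus has diameter at most $\tau$.

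Each of its five ends is $dt^2+e^{2t}h+h'$, with $t\to-\infty$. We keep a long initial part unchanged, so that Step 1 applies. Further on, we replace $h'$ by $f^2h'$, where $f'/f$ passes slowly from $0$ to $1$ as $t$ decreases. The fibres only get smaller, so this is a neck, of type (A) if $n=5$ and of type (B) if $n=6$. All five ends are now hyperbolic cusps of dimension $n$.

Two adjacent components of the chain form a Hopf link. We close the three other cusps as in \cite{An}. Write the cross-section as $\mR^{n-1}/\Lambda$ and let $e:=e_0+je_1\in\Lambda$. Here $e_0$ is the meridian of the link component, $e_1$ is a generator of the lattice of $T^{n-3}$, and $j$ is a large integer. In suitable linear coordinates $(\vartheta,z)$, we have $e=(\frac{4\pi}{n-1},0)$ and the cusp metric is $r^{-2}dr^2+r^2(d\vartheta^2+|dz|^2)$, where $r=R_je^t$ and $R_j\to\infty$ as $j\to\infty$. The metric
$$\frac{dr^2}{r^2-r^{3-n}}+(r^2-r^{3-n})\,d\vartheta^2+r^2|dz|^2,\qquad r\geq1,$$
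is $\Lambda$-invariant and has Ricci curvature $-(n-1)$. It closes up smoothly at $r=1$, where the circle generated by $e$ collapses. For large $j$ it is arbitrarily close to the cusp metric on a given slab, so we can pass from one to the other through a neck. On this filling,
$$P=\Big(\Delta-\frac{n(n-2)}4\Big)\Big(\Delta-\frac{(n+2)(n-4)}4\Big)$$
and $\Delta r^{-s}=s(n-1-s)r^{-s}+s^2r^{1-n-s}$. Taking $s=\frac{n-1}2$ shows that $\Delta\geq\frac{(n-1)^2}4$. Hence $P\geq\frac9{16}$, and the filling is coercive uniformly in $j$.

The circle generated by $e$ meets the subtorus $T^{n-3}$ only at the origin. So $T^{n-3}$ acts freely on the filled manifold, and the quotient is $X$ filled along three meridians. This quotient is the complement of the Hopf link, that is $\mR\times T^2$. The filled manifold is a principal bundle over it, and is therefore the product of $\mR$ with the cross-section of either remaining cusp.

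By {\bf (N2)} we make the cross-section of one remaining cusp rectangular. With $\rho=e^{-t}$, both cusps are of the form $\rho^{-2}(d\rho^2+h)$ with $h$ flat. We cut them at a large value $\rho_1$ and make the conformal factor constant near $\rho_1$. By \eqref{hardy} and Lemma \ref{tools} (iii), the pieces $\rho_0<\rho\leq\rho_1$ are uniformly coercive. We have obtained a compact coercive manifold with two flat collars. Its double along the second boundary component is a trivial $1$-plug.

\smallskip
\noindent{\bf Step 4.} \emph{From a trivial $k$-plug to a trivial $(k+1)$-plug, for $k<n$.} Let $Y$ be a trivial $k$-plug with fibre $\mT=\mS^1(\ell)\times\mT_0$, where $\ell$ is the length of the circle. Apply {\bf (N1)} to $[0,1]^{k+1}\times\mT'$ and to an embedded torus $F=T^k$. The rectangular torus $\mT'$ will be chosen below; no constant depends on it. We modify the two ends in the same way.

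First, by {\bf (N2)}, we make $F$ rectangular with sides $\ell,1,\dots,1$. Then we apply {\bf (N3)} to the first circle and to one other circle, taken in $F$ if $k\geq2$ and in $\mT'$ if $k=1$. We end with $f=\kappa e^t$ for $t\geq t_1$, where $\kappa e^{t_1}$ is as small as we wish. By adjusting the duration, we arrange that $1/\kappa$ is an integer. We now choose $\mT'$ so that it has become $\kappa\mT_0$ after this shrinking.

With $\rho=e^{-t}$ and $\rho_1=e^{-t_1}$, each end is now conformal to the flat product $(0,\rho_1)\times T^{k-1}\times\kappa\mT$, and $T^{k-1}$ is tiled by cubes of side $\kappa$. Join the two ends back together along $\rho=0$. The slab $|\rho|\leq\kappa/2$ is a union of copies of $[0,\kappa]^k\times\kappa\mT$. We replace each of them by a copy of $Y$ scaled by $\kappa$.

By (P1), the energy of $\phi$ on these copies controls its norm there, and hence the traces of $\phi$ and $\nabla\phi$ on $|\rho|=\kappa/2$. By \eqref{hardy}, Inequality \eqref{weighted} holds on $|\rho|<\rho_1$, with a smoothing of $\max(|\rho|,\kappa)$ as the weight. By scaling, the constant depends only on $Y$. Since $\kappa/\rho_1$ is arbitrarily small, this piece overlaps the two necks over an arbitrarily great length. The resulting manifold satisfies (P1), and it inherits (P2) from $Y$. It is trivial because $Y$ is. Steps 3 and 4 prove the proposition for $n=5,6$.
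\end{proof}

\subsection{Positivity of the operator}

From now on, all closed manifolds contain the Euclidean unit ball $B$ centered at $p$, and all metrics on them are Euclidean near $\bar B$. Fix $\gamma$, equal to $c_n|x|^{4-n}$ near $p$, smooth elsewhere, and compactly supported in $B$. Then
$$P\gamma=\delta_p+\xi,\qquad\xi\in C_c^\infty(B\setminus\{p\}).$$
We set $I:=\int\gamma\xi$. The next proof shows that $I>0$, so we may define
$$\cF_g(\phi):=\cE_g(\phi)-\frac1I\Big(\int\xi\phi\Big)^2 .$$
The additional term will be responsible for the sign of the mass.

\begin{proposition}\label{positive}
There is a manifold $(M_1,g)$, Euclidean on $B(p,3)$, on which $\cF_g$ is coercive on $H^2$, and which contains a conformal copy of a plug outside $B(p,3)$. Here $M_1=M$ if $n=5,6$, and $M_1$ is the connected sum of $M$ with copies of $N\#(-N)$ if $n\geq7$.
\end{proposition}

\begin{proof}
Choose a metric on $M\setminus\{p\}$ equal to $|x|^{-4}|dx|^2$ on $B(p,3)\setminus\{p\}$. This region is a flat end. Let $K:=M\setminus B(p,3)$. Take a maximal $10n\ep$-separated set of points of $K$ at distance at least $10n\ep$ from $\partial K$. By a cut-off in normal coordinates, make the metric Euclidean on the balls of radius $n\ep$ around these points. After this, $T=O(1)$ and $q=O(\ep^{-2})$. In each ball, replace a cube of side $\ep$ by a scaled copy of the plug of Proposition \ref{plug}. Call $K_1$ the modified compact part and $g_1$ the new metric.

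By (P1) and scaling, \eqref{weighted} holds on each plug with $\rho=\ep$. Every point of $K$ lies within distance $C\ep$ of a cube. Extend $\phi$ from the flat collar of each plug to the original cube with controlled norm, and apply the Poincar\'e inequality at scale $\ep$ to $\nabla\phi$ and to $\phi$. If $K_0$ is the complement of the plugs in $K_1$, we obtain
$$\sum_{\rm plugs}\cE(\phi)+\int_{K_0}|\nabla^2\phi|^2\geq c\int_{K_1}|\nabla^2\phi|^2+\ep^{-2}|\nabla\phi|^2+\ep^{-4}\phi^2,$$
with $c$ independent of $\ep$. For small $\ep$ this absorbs the terms in $T$ and $q$ on $K_0$. Hence $K_1$ is coercive.

Let $g$ be a metric on $M_1$ which is conformal to $g_1$ and Euclidean on $B(p,3)$. Let $\phi\in C_c^\infty(M_1\setminus\{p\})$ and $s\in\mR$. Under \eqref{cov}, $\phi+s\gamma$ corresponds to a function which is constant near infinity in the flat end, where the energy density is the squared Hessian. So for every compact $K'\subset M_1\setminus\{p\}$,
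$$\cE_g(\phi)+2s\int\xi\phi+s^2I=\int_{M_1\setminus\{p\}}(\phi+s\gamma)P_g(\phi+s\gamma)\geq c(K')\int_{K'}(\phi+s\gamma)^2 .$$
Since $n\geq5$, the inequality between the outer terms extends by density to all $\phi\in H^2(M_1)$. As $\gamma\notin H^2$, the left side is positive definite in $(\phi,s)$. Thus $I>0$, and minimizing over $s$ shows that $\cF_g$ is positive definite. It is a compact perturbation of $\|\cdot\|^2$, so it is coercive.
\end{proof}

\subsection{Convergence of Green's functions}

We need to change the metric in ways which are not small in $C^2$.

\begin{lemma}\label{stable}
On a closed manifold, let $g_j\to g$ in $C^1$, with $g_j$ bounded in $C^2$. Suppose that $S_{g_j}\to S_g$ in $L^1$ and that $|E_{g_j}|^2$ converges weakly to $|E_g|^2+\frac{(n-2)^2}{n-4}W$. Let $V_j\to V$ uniformly, where $V_j$, $V$ and $W$ are smooth and vanish on $B$. Then
$$P_{g_j}-V_j\longrightarrow P_g-V-W$$
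in the norm of operators $W^{2,s}\to W^{-2,s}$, for $1<s<\infty$.

If the limit is positive, then so is $P_{g_j}-V_j$ for large $j$. In that case the Green's functions $G_j$ converge locally uniformly off the diagonal, they satisfy $G_j\geq c\,d_g^{4-n}-C$ uniformly, and their masses at $p$ converge.
\end{lemma}

\begin{proof}
For any metric,
\begin{multline*}
\int\psi P\phi=\int\Delta\phi\,\Delta\psi+A_g(d\phi,d\psi)+\frac{n-4}{4(n-1)}S\,\Delta(\phi\psi)\\
+(n-4)\Big(\frac{(n^2-4)S^2}{16n(n-1)^2}-\frac{|E|^2}{(n-2)^2}\Big)\phi\psi .
\end{multline*}
The coefficients of $\Delta_{g_j}$ converge uniformly, and $S_{g_j}$ converges in every $L^r$ with $r<\infty$. The coefficients $A_{g_j}$ and $|E_{g_j}|^2$ are bounded and converge weakly, the former to $A_g$. They multiply $d\phi\otimes d\psi$ and $\phi\psi$, which stay in a compact subset of $L^1$ when $\phi$ and $\psi$ are bounded in $W^{2,s}$ and $W^{2,s'}$. This proves the first claim. If the limit is positive, positivity for large $j$ and convergence of the inverses follow.

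The Dirac masses $\delta_y$ are bounded in $W^{-2,s}$ for $s<\frac n{n-2}$. So $G_j(\cdot,y)$ converges in $W^{2,s}$, uniformly in $y$. The interior $L^r$ estimates for the above weak form are uniform in $j$, and give uniform convergence off the diagonal. The difference between $G_j(\cdot,p)$ and its limit is biharmonic in $B$, so the masses converge.

For the lower bound, let $\gamma_{j,y}$ be a cut-off of $c_n|x-y|^{4-n}$, computed in a chart with the constant metric $g_j(y)$. Fix $s\in(\frac n{n-2},\frac n{n-3})$. The pairing of $(P_{g_j}-V_j)\gamma_{j,y}-\delta_y$ with $\psi$ is bounded by
$$C\int|x-y|^{3-n}|\nabla^2\psi|+|x-y|^{2-n}\big(|\nabla\psi|+|\psi|\big)\leq C\|\psi\|_{W^{2,s'}} .$$
Hence $G_j(\cdot,y)-\gamma_{j,y}$ is bounded in $W^{2,s}$. Rescale the annulus of radius $d$ around $y$ to unit size and multiply by $d^{n-4}$. By the Sobolev inequality, this difference becomes $O(d^{n-2-n/s})=o(1)$ in $W^{2,s}$. The interior estimates for $G_j$ then show that $G_j/\gamma_{j,y}\to1$ as $d\to0$, uniformly in $j$ and $y$.
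\end{proof}

\subsection{Construction of a good pair}

On a closed connected manifold, consider a metric $g$ and a smooth function $u$ such that
\begin{equation}\label{super}
u(p)=0,\quad u>0\text{ elsewhere},\qquad P_gu=0\text{ on }\bar B,\quad P_gu>0\text{ elsewhere}.
\end{equation}
Set $V:=P_gu/u$, extended by $0$ at $p$, and
$$\cQ(\phi):=\cF_g(\phi)-\int V\phi^2 .$$
By \eqref{cov}, this form is invariant under conformal changes supported away from $\bar B$, if $u$ transforms like $\phi$. Since $\int\xi u=\int\gamma\Delta^2u-u(p)=0$, the function $u$ lies in the kernel of $\cQ$. We call $(g,u)$ a \emph{good pair} if $\cQ$ is positive definite on some closed hyperplane of $H^2$. Equivalently, $\cQ(\phi)>0$ for all $\phi\in H^2\setminus\mR u$.

\begin{proposition}\label{handles}
The connected sum of $M_1$ with some number of copies of $\mS^1\times\mS^{n-1}$ carries a good pair.
\end{proposition}

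\begin{proof}
{\bf Step 1.} \emph{A function satisfying \eqref{super} on $M_1$.} Take $\theta$ from (P2). Choose a Morse function $\psi$ on $M_1\setminus B$ which vanishes on $\partial B$, is positive elsewhere, and has no critical point on $\partial B$. After an isotopy, all its critical points lie in an open set $O$ with $P\theta>0$ on $\bar O$. We have
$$P\,e^{-\kappa/\psi}=e^{-\kappa/\psi}\big(\kappa^4\psi^{-8}|\nabla\psi|^4+O(\kappa^3\psi^{-7})\big),$$
which is positive outside $\bar B\cup O$ for large $\kappa$. Extend $e^{-\kappa/\psi}$ by zero on $B$. Let $\chi\geq0$ be supported in $B(p,3)$ and equal to $1$ on $B(p,2)$. Adding a large multiple of $\theta$, and then a small positive multiple of $\chi|x|^2$, we get a function $u$ satisfying \eqref{super}. Put $f:=P_gu$.

\smallskip
\noindent{\bf Step 2.} \emph{Concentration of the source.} Let $c>0$ be such that $\cF_g(\phi)\geq c\int\phi^2$, and fix $\eta>0$ with $16\eta f\leq cu$. Approximate $f\,dv_g$ weakly by measures $\nu=\sum_{i=1}^km_i\delta_{x_i}$, with $m_i>0$ and $x_i\notin\bar B\cup\partial B(p,3)$. Then $G_g\nu\to u$ in $C^2(B(p,\frac12))$. Also $G_g\nu\geq u-o(1)$ uniformly on $M_1$. Indeed, $G_g$ is bounded below by the continuous kernels $\min(G_g,R)$, whose integrals against $f$ tend uniformly to $u$ as $R\to\infty$.

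Fix a good enough approximation $\nu$. By a cut-off in normal coordinates, make $g$ flat on tiny balls around the $x_i$. Lemma \ref{stable} applies with $W=0$, so the above estimates persist, and $\cF_g(\phi)\geq\frac c2\int\phi^2$. The first order Taylor polynomial $L$ of $G_g(\nu+\eta f)$ at $p$ is as small as we wish. Set
$$v:=G_g(\nu+\eta f)-\chi L .$$
On $B(p,\frac12)$, the function $v$ is $C^2$-close to a positive multiple of $|x|^2$, and $v(p)=0$, $dv(p)=0$. Outside this ball, $v\geq u/2$. Away from the $x_i$ we have $P_gv=\eta f-P_g(\chi L)$, which lies between $\eta f/2$ and $2\eta f$. Thus $v$ satisfies \eqref{super} away from the $x_i$, and $P_gv/v\leq c/4$. Consequently,
\begin{equation}\label{Mside}
\cF_g(\phi)-\int_{M_1\setminus\{x_i\}}\frac{P_gv}{v}\,\phi^2\quad\text{is coercive on }H^2(M_1).
\end{equation}

\noindent{\bf Step 3.} \emph{Gluing to a large sphere.} Near $x_i$, the function $v-m_ic_n|x-x_i|^{4-n}$ is smooth. After an inversion, the metric $v^{\frac4{n-4}}g$ becomes $(1+v_i)^{\frac4{n-4}}|dy|^2$ on $|y|\geq R$, where
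$$\nabla^jv_i=O(|y|^{4-n-j}),\qquad0<\Delta^2v_i=O(|y|^{-n-4}).$$
In stereographic coordinates, the round sphere of radius $\frac1{2\ep}$ is $w_\ep^{\frac4{n-4}}|dy|^2$, with $w_\ep:=(1+\ep^2|y|^2)^{\frac{4-n}2}$. Choose on it $k$ disjoint caps, each of the form $|y|\leq r_0/\ep$ in its own coordinates, with $r_0$ fixed. Remove $|y|<R$ from each cap and $|y|>r_0/\ep$ from each end, and identify the remaining annuli. With a suitable choice of orientations, the result is $M_1\#(k-1)(\mS^1\times\mS^{n-1})$. On the $i$-th annulus we use the conformal factor
$$U:=1+\chi_1(y)(w_\ep-1)+\chi_2(\ep y)\,v_i .$$
Here $\chi_1$ vanishes near $|y|=R$ and equals $1$ for $|y|\geq2R$, while $\chi_2$ equals $1$ up to radius $r_0/2$ and vanishes near radius $r_0$.

For $|y|\leq2R$ we have $\Delta^2U=\Delta^2v_i+O(\ep^2)$. For $|y|\geq r_0/2\ep$ we have $\Delta^2U\geq c'\ep^4-O(\ep^n)$. In between, $\Delta^2U=\Delta^2w_\ep+\Delta^2v_i$. So $\Delta^2U>0$ for small $\ep$. Hence $v$, $U$ and the round metric define a function satisfying \eqref{super} in the glued conformal class.

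To estimate $\cQ$, we use a metric of this class which is the cylindrical metric $|y|^{-2}|dy|^2$ on the annuli, and is independent of $\ep$ elsewhere. On the cylinders, $V=|y|^4\Delta^2U/U$. As $\ep\to0$, this differs by $o(1)$ from the potential of $v$ for $|y|\leq\ep^{-2/3}$, and from the potential of $w_\ep$ for $|y|\geq\ep^{-1/3}$. Choose cut-offs with $\chi_M^2+\chi_S^2=1$ which vary slowly between these two radii, with $\chi_M=1$ on the side of $M_1$. By Lemma \ref{tools} (iv),
$$\cQ(\phi)\geq\cQ(\chi_M\phi)+\cQ(\chi_S\phi)-o(1)\|\phi\|^2 .$$
By the Hardy-Rellich inequalities, valid for $n\geq5$, the norm $\|\cdot\|$ corresponds on the two sides to the $H^2$ norms of $M_1$ and of $\mS^n$, up to uniform constants. So $\cQ(\chi_M\phi)\geq c'\|\chi_M\phi\|^2$ by \eqref{Mside}. Up to $o(1)\|\phi\|^2$, the second term is the form $\int(\Delta\phi)^2+A_g(d\phi,d\phi)$ of the round sphere, where $A_g>0$. This form is coercive on functions of mean zero. Thus $\cQ$ is positive definite on a closed hyperplane for small $\ep$.
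\end{proof}

\subsection{Surgery}

We now remove the topology that has been added to $M$.

\begin{proposition}\label{surgery}
The existence of a good pair is preserved by surgeries of codimension $m\geq4$ performed away from $\bar B$.
\end{proposition}

\begin{proof}
Let $(g,u)$ be a good pair on $M'$ and let $\Sigma$ be the surgery sphere. After a conformal change, $u=1$ near $\Sigma$, so that $Q_g>0$ there. Using the framing and the normal exponential map, identify a tube around $\Sigma$ with $\Sigma\times\{r\leq r_0\}\subset\Sigma\times\mR^m$. Here $r_0$ is small and fixed. For small $\eta$ we construct a metric $g_\eta$ on the new manifold such that, with $C$ independent of $\eta$:
\begin{itemize}
\item[(1)] $g_\eta=g$ outside the tube, and $Q_{g_\eta}>0$ on the modified part;
\item[(2)] on $\Omega_\eta:=\{\eta^2\leq r\leq r_0\}$ we have $|g_\eta-g|\leq C\eta$ and $T_{g_\eta}\geq-Cg_\eta$, and $g_\eta\to g$ smoothly on compact subsets of $M'\setminus\Sigma$;
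\item[(3)] $T_{g_\eta}\geq0$ on the rest of the modified part.
\end{itemize}

\noindent{\bf Step 1.} \emph{The models.} Observe that $\ric\geq0$ implies
$$T=\alpha Sg+\tfrac{n-6}{n-2}\ric\geq(\alpha-\tfrac13)Sg .$$
Consider the product of $\mR^{n-m}$ with $dr^2+f(r)^2g_{\mS^{m-1}}$. The second factor has sectional curvatures $-f''/f$ and $(1-f'^2)/f^2$. If $f'$ is a constant in $[0,1)$, then $\ric\geq0$, $S>0$,
$$\Delta S=2(m-4)\frac{f'^2}{f^2}S\geq0\qquad\text{and}\qquad|E|^2=\Big(\frac1{m-1}-\frac1n\Big)S^2 .$$
Since $m\geq4$ and $3(n+2)(n-2)^3>16(n-3)(n-1)^2$ for $n\geq5$, we get
\begin{equation}\label{cones}
T>0,\qquad Q\geq\Big(\frac{n^2-4}{8n(n-1)^2}-\frac{2(n-3)}{3n(n-2)^2}\Big)S^2>0 .
\end{equation}

Now take $f=r\sqrt{1-\delta}$, where $\delta=\delta_1+\delta_2$, $\delta_1:=\eta^2$ and $\delta_2:=\eta\sqrt r$. Call $\bar Q$ and $\bar T$ the corresponding curvatures. Then $r^4\bar Q$ and $r^2\bar T$ are smooth functions of $(\delta_1,\delta_2)$. To first order, a term $\delta$ proportional to $r^s$ produces the sectional curvatures $\frac12s(1+s)\delta r^{-2}$ and $(1+s)\delta r^{-2}$. Moreover $\Delta r^{s-2}=(2-s)(m-4+s)r^{s-4}$ on $\mR^m$. So, at the origin, both partial derivatives of $r^2\bar T$ are positive definite, and the derivative of $r^4\bar Q$ in $\delta_2$ is positive. Using \eqref{cones} for $\delta_2=0$, we obtain
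\begin{equation}\label{weak}
r^2\bar T\geq c\,\delta,\qquad r^4\bar Q\geq c\,(\delta_1^2+\delta_2).
\end{equation}

\noindent{\bf Step 2.} \emph{The metric.} We start with $g-\chi(r)\,\delta\,r^2g_{\mS^{m-1}}$, where $\chi=1$ for $r\leq r_0/2$ and $\chi=0$ near $r_0$. For $r\geq r_0/2$ this is an $O(\eta)$ perturbation of $g$ in $C^4$. At distance $r\leq r_0/2$ from $\Sigma$, after rescaling by $r$, the metric $g$ is $O(r)$-close to the flat model and the perturbation is $O(\delta)$, both in $C^4$. Therefore
$$T=T_g+\bar T+O(\delta r^{-1}),\qquad Q=Q_g+\bar Q+O(\delta r^{-3}).$$
Since $\delta r=\delta_2(\delta_2+r)$, the errors are absorbed by \eqref{weak} when $r_0$ and $\eta$ are small. Thus $Q>0$ and $T\geq c\,\delta r^{-2}-C$, which is positive for $r\leq\eta^2$.

Now fix $\eta$ and choose $r_1\ll\eta^2$. As $r_1\to0$, the metric on $r_1\leq r\leq2r_1$ converges after rescaling to the model with $f'=\sqrt{1-\eta^2}$. By \eqref{cones} we can deform it there to $g_\Sigma+dr^2+(1-\eta^2)r^2g_{\mS^{m-1}}$, keeping $Q>0$ and $T>0$. Further inward, we let $f'$ decrease to $0$, slowly with respect to the parameter $\int dr/f$. After rescaling by $f$, the metric stays close to a compact family of models satisfying \eqref{cones}. We arrive at the product of $\Sigma$, an interval, and a sphere of radius at most $r_1$. We close it with the product of this sphere and a disc, the disc carrying a fixed metric which is a product near its boundary $(\Sigma,g_\Sigma)$. For small $r_1$, \eqref{cones} applies again. This proves (1), (2) and (3).

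\smallskip
\noindent{\bf Step 3.} \emph{The quadratic form.} Extend $u$ by $1$. By (1), the pair $(g_\eta,u)$ satisfies \eqref{super}. On the modified part $V=q_{g_\eta}$, so the density of its form $\cQ_\eta$ is $|\nabla^2\phi|^2+T(d\phi,d\phi)$ there. Let $K$ be the complement of the tube. Suppose that, for a sequence $\eta\to0$, there are $\phi_\eta\neq0$ with $\int_Ku\phi_\eta=0$ and $\cQ_\eta(\phi_\eta)\leq0$. We can normalize
\begin{equation}\label{norm}
\int_K\phi_\eta^2+\int_{K\cup\Omega_\eta}|\nabla\phi_\eta|^2=1 .
\end{equation}
Indeed, if the left side vanished, (3) would give $\nabla^2\phi_\eta=0$ and hence $\phi_\eta=0$.

By (2) and (3), $\int|\nabla^2\phi_\eta|^2\leq C$. The radial Hardy inequality in $\mR^m$ needs no condition on the inner boundary, since $m>2$. Applied to $|\nabla\phi_\eta|$, it gives $\int_{\Omega_\eta}r^{-2}|\nabla\phi_\eta|^2\leq C$. So the region $\eta^2\leq r\leq\rho$ contributes only $O(\rho^2)$ to \eqref{norm} and to the negative part of $\cQ_\eta$.

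A subsequence therefore converges weakly in $H^2_{loc}(M'\setminus\Sigma)$ to some $\phi\neq0$, with $\int_Ku\phi=0$ and $\cQ(\phi)\leq0$. Both $\nabla\phi$ and $\nabla^2\phi$ are square integrable, and so is $\phi$ by Hardy's inequality. As $\Sigma$ has codimension at least two, $\phi\in H^2(M')$. This contradicts the fact that $(g,u)$ is good.
\end{proof}

\subsection{Conclusion}

We first show that $M$ carries a good pair. If $n=5,6$, the summands $\mS^1\times\mS^{n-1}$ of Proposition \ref{handles} are removed by surgeries on circles, which have codimension $n-1\geq4$.

If $n\geq7$, Proposition \ref{handles} gives a good pair on $M\#N'$, where $N'$ is a connected sum of copies of $N\#(-N)$ and $\mS^1\times\mS^{n-1}$. Thus $N'$ bounds a compact connected spin manifold of dimension $n+1\geq8$. We make it $3$-connected by interior surgeries \cite{Mi}; the normal bundles involved are trivial because the manifold is spin and $\pi_2(SO)=0$. Removing a ball gives a bordism from $\mS^n$ to $N'$ which is $3$-connected relative to $\mS^n$. By Wall's theorem \cite{Wa}, a bordism which is $r$-connected relative to one end, and has dimension at least $r+4$, is built from that end without handles of index at most $r$. Reading this decomposition backwards, we see that $\mS^n$ is obtained from $N'$ by surgeries of codimension at least $4$. They can be done away from a fixed ball, so they turn $M\#N'$ into $M$.

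In both cases Proposition \ref{surgery} gives a good pair $(g,u)$ on $M$. The operator $\mathcal P:=P_g-V$ is nonnegative, with kernel $\mR u$. We normalize $\int u^2=1$.

\smallskip
\noindent{\bf Step 1.} \emph{An operator with the required properties.} Fix a smooth $\zeta\geq0$, not identically zero, supported in $M\setminus\bar B$. For small $\eta>0$, set
$$V_\eta:=\frac{P_g(u+\eta)}{u+\eta}-\eta^{3/2}\zeta,\qquad\mathcal P_\eta:=P_g-V_\eta .$$
Since $P_g1=0$ near $\bar B$ and $P_gu>0$ off $\bar B$, the function $V_\eta$ is nonnegative and vanishes on $\bar B$. It tends smoothly to $V$. The operator $\mathcal P_\eta-\eta^{3/2}\zeta$ annihilates $u+\eta$, and its other eigenvalues are bounded below by a positive constant. By perturbation of a simple eigenvalue, the lowest eigenvalue of $\mathcal P_\eta$ and an associated eigenfunction satisfy
$$\lambda_\eta\sim\eta^{3/2}\int\zeta u^2,\qquad e_\eta=u+\eta+O(\eta^{3/2})\ \text{ uniformly}.$$
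So $\mathcal P_\eta$ is positive, and its Green's function is
$$G_\eta(x,y)=\frac{e_\eta(x)e_\eta(y)}{\lambda_\eta\int e_\eta^2}+\Gamma_\eta(x,y),$$
where $\Gamma_\eta$ is the kernel of the inverse of $\mathcal P_\eta$ on $e_\eta^\perp$. As the operators converge smoothly, $\Gamma_\eta\geq c\,d_g^{4-n}-C$ uniformly. Hence there is $d_0>0$ such that $G_\eta(x,y)>0$ for $d_g(x,y)\leq d_0$. If $d_g(x,y)\geq d_0$, one of the two points is at distance at least $d_0/2$ from $p$. Then $e_\eta(x)e_\eta(y)\geq c\eta$, so $G_\eta(x,y)\geq c\eta^{-1/2}-C$. Thus $G_\eta>0$ everywhere for small $\eta$.

The first term of $G_\eta$ contributes only $O(\eta^{1/2})$ to the mass, because $u(p)=0$. For the same reason, $\Gamma_\eta(\cdot,p)-\gamma$ converges smoothly to a solution $\phi$ of $\mathcal P\phi=-\xi$. So the mass of $\mathcal P_\eta$ tends to $\phi(p)$. Set $I':=\int\phi\,\mathcal P\phi=-\int\xi\phi$. Then
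$$\phi(p)=\int\gamma\,\Delta^2\phi-\int\xi\phi=I'-I .$$
Since $\xi\neq0$, we have $\phi\notin\mR u$. Hence $0<\cQ(\phi)=I'-I'^2/I$, which forces $I'<I$. The mass of $\mathcal P_\eta$ is therefore negative for small $\eta$. We fix such an $\eta$.

\smallskip
\noindent{\bf Step 2.} \emph{Absorbing the potential in the metric.} By Lemma \ref{stable}, the three properties just obtained (positive operator, positive Green's function, negative mass) are open for the convergence considered there. We may thus replace $V_\eta$ by a uniformly close finite sum $\sum\chi_i^2$, where each $\chi_i$ is smooth and supported in a coordinate ball disjoint from $\bar B$. We remove these terms one at a time.

On the ball supporting $\chi_1$, let $\psi$ be a coordinate function. Let $h$ be a trace-free symmetric $2$-tensor with $|h|=1$ and $h(\nabla\psi,\cdot)=0$. For a smooth function $a$ with compact support in the ball, set
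$$g_j:=g+j^{-2}a\cos(j\psi)\,h .$$
Then $g_j\to g$ in $C^1$, and $g_j$ is bounded in $C^2$. The formula for the linearized Ricci tensor gives
$$\ric_{g_j}=\ric_g+\tfrac12|d\psi|^2a\cos(j\psi)\,h+O(j^{-1}).$$
So $S_{g_j}\to S_g$ uniformly, and $|E_{g_j}|^2$ converges weakly to $|E_g|^2+\frac18|d\psi|^4a^2$. We choose $a$ to be the multiple of $|d\psi|^{-2}\chi_1$ for which $W=\chi_1^2$ in Lemma \ref{stable}. For large $j$, the operator $P_{g_j}-\sum_{i\geq2}\chi_i^2$ has the three properties.

After finitely many steps no potential is left. We obtain a smooth metric on $M$, Euclidean on $B$, which satisfies {\bf (d)} and {\bf (e)} and has $A<0$. This proves Theorem \ref{main}.

\begin{remark}
Replacing $\eta^{3/2}$ by $\eta^3$ in Step 1 of the conclusion gives metrics satisfying {\bf (a')}, {\bf (d)} and {\bf (e)} with $A>0$. So both signs of the mass occur on every $M$.

The metrics of Theorem \ref{main} have negative Yamabe invariant. It cannot be positive by \cite{HR}, and a scalar flat metric has $\int Q\leq0$, which contradicts {\bf (d)}.

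Our metrics are not conformally flat away from $p$. The proof does not decide whether {\bf (c)} can be dropped for globally conformally flat metrics.
\end{remark}

\end{document}
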